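\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand\RR{\mathbb R}
\newcommand\ii{\mathrm i}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\bx{\mathbf x}
\newcommand\bz{\mathbf z}
\newcommand\bq{\mathbf q}
\newcommand\bb{\mathbf b}
\newcommand\bP{\mathbf P}
\newcommand\bJ{\mathbf J}
\newcommand\bS{\mathbf S}
\newcommand\bH{\mathbf H}
\newcommand\bK{\mathbf K}

\title[Multi-solitons for the energy-critical NLS]{Construction of multi-solitons for the energy-critical Schr\"odinger equation in dimensions five and higher}
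\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct pure multi-solitons of the focusing energy-critical equation
\[
\ii\partial_tu+\Delta u+|u|^{\frac4{d-2}}u=0,\qquad (t,x)\in\RR\times\RR^d,
\]
for all $d\ge5$, that is, whenever the ground state $W$ has finite mass.

First, we show that every finite sum of solitons with distinct velocities is the asymptotic profile in $H^1$ of a solution.

Second, we construct strongly interacting multi-solitons with zero asymptotic velocities:
\[
\lim_{t\to+\infty}\Big\|u(t)-\sum_{k=1}^Ke^{\ii\theta_k}W_{\lambda_k}(\cdot-x_k(t))\Big\|_{H^1}=0,\qquad x_k(t)=t^{\frac2d}(z_k+o(1)).
\]
The number of solitons and their scales are arbitrary, and $(z_k)$ is any suitably normalized central configuration of an explicit $K$-body problem. No symmetry or non-degeneracy is assumed. The proof adapts the linear correction of the energy method introduced by Martel and Nguy\~{\^e}n for a cubic Schr\"odinger system.
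\end{abstract}
\maketitle

\section{Introduction}
\subsection{The energy-critical Schr\"odinger equation}
Let $d\ge5$ and $p=\frac{d+2}{d-2}$. This article concerns the equation
\begin{equation}\label{nls}\tag{NLS}
\ii\partial_tu+\Delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u,\qquad (t,x)\in\RR\times\RR^d.
\end{equation}
It is locally well-posed in $H^1$, with continuous dependence on the data \cite{Ca,CW,TV}. The mass $\|u\|_{L^2}^2$ and the energy
\[
E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}
\]
are conserved. The symmetries are phase rotations, translations, Galilean boosts and the scaling $h_\lambda(x)=\lambda^{-\frac{d-2}2}h(x/\lambda)$, which preserves $E$. The ground state
\[
W(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2},\qquad \Delta W+W^p=0,
\]
generates the solitons
\[
e^{\ii\theta}e^{\ii(\beta\cdot x-|\beta|^2t)}W_\lambda(x-\sigma-2\beta t).
\]
They belong to $H^1$ exactly when $d\ge5$. In dimensions $3$ and $4$, a soliton with $\beta\ne0$ has infinite energy. A \emph{pure multi-soliton} is a solution which converges to a sum of solitons as $t\to+\infty$, with no radiation.

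\subsection{Previous results and motivation}
For energy-subcritical powers, multi-solitons with distinct velocities were constructed in \cite{Me,MM06,CMM}. These proofs rely on the exponential decay of the solitons and on their positive frequency, which makes the linearized energy coercive in $H^1$. Both properties fail for \eqref{nls}. For the energy-critical wave equation in dimension five, Martel and Merle \cite{MM16} overcame the slow decay of $W$.

For \eqref{nls}, the dynamics at or below the energy of $W$ was studied in \cite{KM,KV,DM}, and solutions with one bubble and radiation were built in \cite{OP} for $d=3$. The closest results to ours are the radial pure two-bubbles of Jendrej \cite{J} for $d\ge7$ and of Jendrej, Li and Xu \cite{JLX} for $d=6$. There, both bubbles sit at the origin and one of them concentrates. In the energy-supercritical case, blow-up at several points was recently obtained in \cite{Li}. To our knowledge, no pure multi-soliton of \eqref{nls} was known with distinct centers, or with more than two solitons, or in dimension five. Our first goal is to extend the existence theorem of \cite{Me,MM06,CMM} to the critical power.

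Our second goal is to describe a regime in which the interactions themselves drive the solitons apart. Such regimes are known for subcritical Schr\"odinger equations under symmetry \cite{MR,Ng} and for Hartree equations \cite{KMR,Wu,GSW}. Martel and Nguy\~{\^e}n \cite{MN} found a non-symmetric one for a cubic system. To do so, they added to the energy functional a term \emph{linear} in the remainder. Because the source term varies slowly, this removes it from the energy identity and avoids the usual loss of decay. For \eqref{nls}, this idea is what makes the construction possible.

\subsection{Main results}
Fix $K\ge2$, scales $\lambda_k^\infty>0$ and phases $\theta_k^\infty\in\RR$, and set $W_k^\infty=e^{\ii\theta_k^\infty}W_{\lambda_k^\infty}$ for $1\le k\le K$. We begin with distinct velocities.

\begin{theorem}\label{th:1}
Let $d\ge5$, let $\sigma_k^\infty\in\RR^d$, and let $\beta_1,\dots,\beta_K\in\RR^d$ be distinct. There exist $T_0>0$ and a solution $u\in\mathcal C([T_0,+\infty),H^1)$ of \eqref{nls} such that
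\[
\Big\|u(t)-\sum_{k=1}^Ke^{\ii(\beta_k\cdot x-|\beta_k|^2t)}W_k^\infty(x-\sigma_k^\infty-2\beta_kt)\Big\|_{H^1}\lesssim t^{-\frac38}.
\]
\end{theorem}

For the second result, let $M_k=\|W_k^\infty\|_{L^2}^2$ and, for $\bx=(x_1,\dots,x_K)$,
\[
\cV(\bx)=\sum_{j<k}\frac{c_{jk}}{|x_j-x_k|^{d-2}},\qquad
c_{jk}=\big(d(d-2)\lambda_j^\infty\lambda_k^\infty\big)^{\frac{d-2}2}\cos(\theta_j^\infty-\theta_k^\infty)\int W^p.
\]

\begin{theorem}\label{th:2}
Let $d\ge5$ and let $\bz=(z_1,\dots,z_K)$ be distinct points of $\RR^d$ such that
\begin{equation}\label{cc}
4\nabla_{x_k}\cV(\bz)=-\frac{2(d-2)}{d^2}M_kz_k\qquad(1\le k\le K).
\end{equation}
There exist $T_0,\gamma>0$, a solution $u\in\mathcal C([T_0,+\infty),H^1)$ of \eqref{nls} and functions $x_k(t)$ such that
\[
\lim_{t\to+\infty}\Big\|u(t)-\sum_{k=1}^KW_k^\infty(\cdot-x_k(t))\Big\|_{H^1}=0,\qquad x_k(t)=t^{\frac2d}\big(z_k+O(t^{-\gamma})\big).
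\]
\end{theorem}

\begin{remark}
If $|\theta_j^\infty-\theta_k^\infty|<\frac\pi2$ for all $j,k$, then \eqref{cc} has a solution for every $K$ and all scales. Indeed, it suffices to minimize $\cV$ on $\{\sum M_k|z_k|^2=1\}$ and to dilate the minimizer. For $K=2$, \eqref{cc} is solvable if and only if $c_{12}>0$, and then
\[
|x_1(t)-x_2(t)|\sim\Big[2d^2c_{12}\Big(\frac1{M_1}+\frac1{M_2}\Big)\Big]^{\frac1d}t^{\frac2d}.
\]
\end{remark}

\begin{remark}
The solutions of Theorem~\ref{th:2} have energy exactly $KE(W)$. A heuristic argument in \cite{JLX} suggests that radial pure two-bubbles do not exist for $d\le5$. Without radial symmetry, we see that there are pure $K$-bubbles for $d=5$ and all $K$.
\end{remark}

\begin{remark}
Besides \cite{MN}, we borrow the following ideas. The construction by uniform backward estimates and compactness goes back to \cite{Me,Ma}, and the shooting argument to \cite{CMM}. Almost convex virial weights appear in \cite{RS,J}. Modulation parameters corrected by localized functionals appear in \cite{J,JKL,JLX}, and \cite{JKL} also exploits the slow variation of a source term. The phase in Section~\ref{S:4} is modeled on Graf's vector field \cite{Gr}. As in \cite{MM16}, the size of the constant in the energy inequality matters.
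\end{remark}

\subsection{Notation and preliminaries}
We write $\la g,h\ra=\Re\int g\bar h$ and $\|h\|=\|\nabla h\|_{L^2}$. The dual norm is $\|\cdot\|_*$, and $q=\frac{2d}{d+2}$. We use freely the Sobolev and Hardy inequalities and their duals:
\[
\|h\|_{L^{p+1}}+\big\||x-a|^{-1}h\big\|_{L^2}\lesssim\|h\|,\qquad
\|h\|_*\lesssim\min\big(\|h\|_{L^q},\||x-a|h\|_{L^2}\big).
\]
The symbols $O_*$ and $o_*$ refer to the norm $\|\cdot\|_*$. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and let $\chi^\rho=\chi(\cdot/\rho)$.

Let $f'$ be the real differential of $f$ and $f_2(a,b)=f(a+b)-f(a)-f'(a)b$. Separating the cases $|b|\le|a|/2$ and $|b|>|a|/2$, one finds
\begin{gather}
|f_2(a,b)|\lesssim|b|^p+1_{d=5}|a|^{\frac13}|b|^2,\qquad
|a||f_2(a,b)|\lesssim|a|^{p-1}|b|^2+1_{d=5}|b|^{p+1},\label{taylor}\\
|f'(a+b)-f'(a)|\lesssim|a|^{p-2}|b|\quad\text{if }|b|\lesssim|a|.\label{taylor2}
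\end{gather}

Given parameters $(\theta_k,\lambda_k,x_k)$, always with $\frac12\le\lambda_k/\lambda_k^\infty\le2$, we set
\[
h_{[k]}=e^{\ii\theta_k}h_{\lambda_k}(\cdot-x_k),\qquad W_k=W_{[k]},
\]
\[
L=-\Delta-f'(W),\qquad \cL=-\Delta-\sum_kf'(W_k),\qquad Q(h)=\la\cL h,h\ra.
\]
Let $\Lambda=\frac{d-2}2+x\cdot\nabla$, so that $\la\Lambda W,W\ra=-\|W\|_{L^2}^2$, and let $\mathcal Z=\{\ii W,\Lambda W,\partial_1W,\dots,\partial_dW\}$. We recall two spectral facts.
\begin{itemize}
\item On $\dot H^1$, the form $\la Lh,h\ra$ has Morse index one and is nonnegative on imaginary functions. Its kernel is the real span of $\mathcal Z$ \cite{Re,BE}.
\item There are $e_0>0$ and nonzero radial Schwartz functions $Y^+$ and $Y^-=\overline{Y^+}$ such that $LY^\pm=\pm\ii e_0Y^\pm$ (\cite[Section 7]{DM}, \cite[Section 2]{J}).
\end{itemize}
In particular, $\la Z,\ii Y^\pm\ra=0$ for $Z\in\mathcal Z$. The matrix $\la Z,\chi Z'\ra$ is diagonal and positive. Hence the functions $\chi Z$ and $\ii Y^\pm$ are linearly independent, and we may fix $\Psi\in\mathcal C_c^\infty$ such that
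\[
\la\Psi,\chi Z\ra=0\quad(Z\in\mathcal Z),\qquad\la\Psi,\ii Y^-\ra=0,\qquad\la\Psi,\ii Y^+\ra=1.
\]
We also note that $L(\ii x_jW)=-2\ii\partial_jW$, and we set
\[
\Pi(h)=\sum_k\Big(\sum_{Z\in\mathcal Z}\la h,(\chi Z)_{[k]}\ra^2+\sum_\pm\la h,\ii Y^\pm_{[k]}\ra^2\Big).
\]
For a real vector field $B$, the operator $A_B=2B\cdot\nabla+\dv B$ is skew-symmetric. Define
\[
\cT_B(h)=\la A_Bh,-\Delta h\ra=\frac12\la[A_B,\Delta]h,h\ra
=2\sum_{j,l}\int\partial_jB_l\,\Re(\partial_jh\,\partial_l\bar h)-\frac12\int(\Delta\dv B)|h|^2.
\]

\begin{lemma}\label{le:coer}
There exist $\mu,\eta,R_0>0$ such that the following holds for all $h\in\dot H^1$ if $|x_j-x_k|\ge R_0$ for $j\ne k$.

\emph{(i)} $Q(h)\ge\mu\|h\|^2-\mu^{-1}\Pi(h)$.

\emph{(ii)} Let $\Phi$ be smooth, with bounded Hessian, and affine on each ball $B(x_k,R_0)$. Assume that $\nabla^2\Phi\le(1+\eta)\mathrm{Id}$ and $|\Delta^2\Phi|\le\eta\sum_{l=0}^K|x-a_l|^{-2}$ for some points $a_l$. Then
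\[
\cT_{\nabla\Phi}(h)\le3Q(h)+3\mu^{-1}\Pi(h).
\]
\end{lemma}
\begin{proof}
The form $\la Lh,h\ra$ vanishes at $Y^\pm$. It is positive at $Y^+-Y^-$, which is imaginary and not in the kernel. Its signature on the span of $Y^\pm$ is therefore $(1,1)$. On the $L$-orthogonal complement of this plane, given by $\la h,\ii Y^\pm\ra=0$, the form is thus nonnegative and vanishes only on $\ker L$. Since the potential term is compact, we get $\la Lh,h\ra\ge c\|h\|^2$ if moreover $\la h,\chi Z\ra=0$ for all $Z\in\mathcal Z$.

Let $\Omega$ be the complement of the balls $B(x_k,R_0)$. We claim that, for suitable $\mu$ and $R_0$,
\begin{equation}\label{sharp}
Q(h)\ge\frac23\int_\Omega|\nabla h|^2+\mu\|h\|^2-\mu^{-1}\Pi(h).
\end{equation}
Otherwise, for $R_0=\mu^{-1}=n$, there are parameters and a counterexample $h_n$ with $\|h_n\|=1$. Then $\Pi(h_n)\to0$. Undo the $k$-th phase, scaling and translation, and let $h^k$ be the weak limit of $h_n$ along a subsequence. Each $h^k$ satisfies the orthogonality conditions above. With $m=\sum\|h^k\|^2\le1$, we have $\limsup\int_{\Omega}|\nabla h_n|^2\le1-m$. Hence
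\[
\liminf\Big(Q(h_n)-\frac23\int_{\Omega}|\nabla h_n|^2\Big)\ge\frac{1-m}3+\sum_k\la Lh^k,h^k\ra\ge\frac{1-m}3+cm>0,
\]
a contradiction. This proves \eqref{sharp} and (i). By Hardy's inequality, $\cT_{\nabla\Phi}(h)\le2\int_\Omega|\nabla h|^2+C\eta\|h\|^2$. So (ii) follows when $C\eta\le3\mu$.
\end{proof}

With this value of $\eta$, we fix $\varphi\in\mathcal C_c^\infty(\RR^d)$ such that
\begin{equation}\label{varphi}
\varphi(x)=\tfrac12|x|^2\ \text{ for }|x|\le1,\qquad-\eta\,\mathrm{Id}\le\nabla^2\varphi\le(1+\eta)\mathrm{Id},\qquad|\Delta^2\varphi|\le\eta|x|^{-2}.
\end{equation}
One can take $\varphi=\frac12|x|^2\chi(|x|^\epsilon)$ with $\epsilon>0$ small.

\begin{lemma}\label{le:int}
Let $r\gg1$, $|x_k|\lesssim r$ and $|x_j-x_k|\gtrsim r$ for $j\neq k$. Let $R_k$ be functions with $|R_k|=|W_k|$, and set
\[
R=\sum_kR_k,\quad F=f(R)-\sum_kf(R_k),\quad\ell=1+\min_k|x-x_k|,\quad I=\ell^{-4}(r+|x|)^{2-d}.
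\]
Then, for $j\ne k$ and $\|h\|_{L^{p+1}}\le1$,
\begin{gather}
|F|+\sum_l|W_l||f'(R)-f'(R_l)|\lesssim I,\label{i1}\\
\|I\|_{L^q}\lesssim r^{-\frac d2},\qquad\|(1+|x|/r)I\|_{L^2}\lesssim r^{-3},\qquad\int|W_k|I\lesssim r^{2-d},\label{i2}\\
\Big\|f'(R)-\sum_lf'(R_l)\Big\|_{L^{d/2}}+\big\||W_j|^{p-1}(1+|x-x_k|)W_k\big\|_{L^q}\lesssim r^{-1},\label{i3}\\
\int|W_k||f(R+h)-f(R)-f'(R_k)h|\lesssim\|h\|_{L^{p+1}}^2+r^{1-\frac d2}\|h\|_{L^{p+1}}.\label{i4}
\end{gather}
\end{lemma}
\begin{proof}
Where $x_k$ is the nearest center, $|W_k|\sim\ell^{2-d}$ and $|W_j|\lesssim(r+|x|)^{2-d}\lesssim|W_k|$. Thus \eqref{taylor2} gives \eqref{i1}. Since $r+|x|\gtrsim\max(r,\ell)$, the five functions in \eqref{i2}--\eqref{i3} are bounded, up to constants, by
\[
r^{-\frac d2}\ell^{-2-\frac d2},\qquad r^{-3}\ell^{1-d},\qquad r^{2-d}\ell^{-2-d},\qquad r^{-1}\ell^{-3},\qquad r^{-1}\ell^{-d},
\]
respectively, and it suffices to integrate. In \eqref{i4}, replacing $f'(R_k)$ by $f'(R)$ costs $\int I|h|$. For $|x-x_k|\le cr$ with $c$ small, we have $|W_k|\lesssim|R|$ and use the second bound in \eqref{taylor}. Elsewhere we use the first one and $\|W_k\|_{L^{p+1}(|x-x_k|\ge cr)}\lesssim r^{1-d/2}$.
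\end{proof}

\begin{lemma}\label{le:cauchy}
There is $\delta_0>0$ with the following properties. A solution which stays within $\dot H^1$-distance $\delta_0$ of a compact subset of $\dot H^1$ on a bounded interval extends beyond it. Moreover, let $u_n$ be solutions on $[T_0,n]$, uniformly bounded in $H^1$. Suppose that on each bounded interval they stay within distance $\delta_0$ of a fixed compact set. Then a subsequence converges weakly in $H^1$, at every time, to a solution $u\in\mathcal C([T_0,+\infty),H^1)$.
\end{lemma}
\begin{proof}
By \cite{CW} (see \cite[Section 4.5]{Ca}), the solution with data $u_0$ exists on an interval $J\ni0$ as soon as $\nabla e^{\ii t\Delta}u_0$ is small in $L^{\frac{2d}{d-2}}(J,L^{\frac{2d^2}{d^2-2d+4}})$. The Strichartz norms of $u$ and $\nabla u$ on $J$ are then $O(\|u_0\|_{H^1})$. For $u_0$ within distance $\delta_0$ of a compact set, this applies on an interval of uniform length. We obtain the first claim, and local Strichartz bounds for $u_n$ which are uniform in $n$.

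Since $\partial_tu_n$ is bounded in $H^{-1}$, a subsequence converges weakly in $H^1$ at each time, and in $L^2_{\rm loc}$ locally uniformly in time. The limit solves \eqref{nls} and inherits the Strichartz bounds. It is continuous in $H^1$ by the Duhamel formula.
\end{proof}

From now on, we work on intervals $[t,T]\subset[T_0,T]$ with $T_0$ large. Constants are independent of $T$ and $T_0$. The symbol $o(\cdot)$ refers to $t\to+\infty$ and is uniform in $T$.

\section{Approximate solution in the case of zero velocities}\label{S:2}
\subsection{Definition of the approximate solution}
In Sections~\ref{S:2} and~\ref{S:3}, we set
\[
r=t^{\frac2d},\qquad\nu=\frac rt=r^{1-\frac d2},\qquad\rho=r^{\frac34},\qquad U=\sum_kW_k,\qquad F=f(U)-\sum_kf(W_k).
\]
Here $r$ is the size of the distances, $\nu$ that of the velocities, and $\nu^2/r=r^{1-d}$ that of the forces. Note that $\nu\le r^{-3/2}$ and $\nu^{p-1}=r^{-2}$. We assume that $\bx/r$ is close to $\bz$, so that Lemma~\ref{le:int} applies.

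\subsection{Projection of the error terms}
Let $V_{jk}$ denote $c_{jk}|x_j-x_k|^{2-d}$, with $c_{jk}$ computed from $(\lambda,\theta)$ in place of $(\lambda^\infty,\theta^\infty)$.

\begin{lemma}\label{le:proj}
For $j\ne k$,
\[
\la W_j,f(W_k)\ra=V_{jk}+O(r^{1-d}),\qquad\la\nabla W_j,f(W_k)\ra=\nabla_{x_k}V_{jk}+O(r^{-d}).
\]
Moreover, $E(U)=KE(W)-\sum_{j<k}V_{jk}+O(r^{1-d})$.
\end{lemma}
\begin{proof}
For $|x-x_k|\le cr$, we have
\[
W_j(x)=e^{\ii\theta_j}(d(d-2)\lambda_j)^{\frac{d-2}2}|x_j-x_k|^{2-d}+O\big(r^{1-d}(1+|x-x_k|)\big).
\]
The corresponding expansion of $\nabla W_j$ gains a factor $r^{-1}$. The first two formulas follow, because $\int f(W_k)=e^{\ii\theta_k}\lambda_k^{(d-2)/2}\int W^p$, because $|x|W^p\in L^1$, and because the region $|x-x_k|\ge cr$ contributes $O(r^{-d})$ and $O(r^{-d-1})$ respectively. Next, $\la\nabla W_j,\nabla W_k\ra=\la W_j,f(W_k)\ra$ and
\begin{multline*}
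\Big|\frac{|U|^{p+1}-\sum_k|W_k|^{p+1}}{p+1}-\sum_{j\ne k}\Re\big(\bar W_jf(W_k)\big)\Big|\\
\lesssim\ell^{-4}(r+|x|)^{4-2d}+\ell^{2-d}(r+|x|)^{-2-d}\lesssim r^{1-d}\ell^{-1-d}.
\end{multline*}
This gives the expansion of $E(U)$.
\end{proof}

\subsection{Formal discussion}\label{S:formal}
Let $M$ be the mass matrix, $(M\bx)_k=M_kx_k$. Lemma~\ref{le:proj} suggests the system
\[
\dot\bx=2M^{-1}\bP,\qquad\dot\bP=2\nabla\cV(\bx),
\]
and \eqref{cc} states that $\bx=t^{2/d}\bz$ solves it. To justify this system, the remainder $\varepsilon$ must be $o(\nu)$ in $\dot H^1$, since otherwise it exerts a force as large as $\nabla\cV$. However, the flux of the localized momentum contains a term linear in $\varepsilon$, of size $\|\varepsilon\|/t$. With this term, the energy method only gives $\|\varepsilon\|^2\lesssim\nu\|\varepsilon\|$. The correction $\bS$ defined below cancels it.

\subsection{Decomposition around the approximate solution}
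While a solution $u$ stays close to a sum of well-separated solitons, the implicit function theorem provides $\mathcal C^1$ parameters such that
\begin{equation}\label{ortho}
u=U+g,\qquad\la g,(\chi Z)_{[k]}\ra=0\quad(Z\in\mathcal Z,\ 1\le k\le K).
\end{equation}
We separate from $g$ the part which carries the velocities, and define
\[
\pi_k=2\la\nabla W_k,\ii g\ra,\qquad g_k=\ii\frac{\pi_k}{M_k}\cdot(x-x_k)W_k,\qquad\varepsilon=g-\sum_kg_k.
\]
Note that $\|\nabla W\|_*<\infty$ and $g_k\in\dot H^1$, because $d\ge5$. The hyperbolic components and the corrected positions are
\[
a_k^\pm=\lambda_k^{-2}\la g,\ii Y^\mp_{[k]}\ra,\qquad
q_k=x_k+\frac{2\lambda_k^\infty}{\lambda_k^2\|W\|_{L^2}^2}\la g,(\chi^\rho xW)_{[k]}\ra.
\]

We now define the corrected momenta. Set
\[
\Phi_0(y)=s_1^2\varphi\Big(\frac y{s_1}\Big)-s_0^2\sum_k\varphi\Big(\frac{y-z_k}{s_0}\Big).
\]
Here $s_0$ is small and $s_1$ is large, so that the terms of the sum have disjoint supports contained in $B(0,s_1)$. Then $\nabla\Phi_0=z_k$ near $z_k$. Fix a linear map
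\[
\bb=(b_k)\in(\RR^d)^K\longmapsto\mathsf B_\bb\in\mathcal C_c^\infty(\RR^d,\RR^d)
\]
such that $\mathsf B_\bb=b_k$ near $z_k$ and $\mathsf B_\bz=\nabla\Phi_0$. It suffices to define it on a basis containing $\bz$. Let $B_\bb(t,x)=\mathsf B_\bb(x/r)$. By \eqref{varphi}, Lemma~\ref{le:coer}(ii) applies to $\Phi=r^2\Phi_0(\cdot/r)$ and gives
\begin{equation}\label{virial}
r\,\cT_{B_\bz}(h)\le3Q(h)+C\Pi(h).
\end{equation}
Finally, set
\begin{gather*}
\bJ_\bb=\int B_\bb\cdot\Im(\bar u\nabla u)=\frac12\la A_{B_\bb}u,\ii u\ra,\\
\bS_\bb=\la\Xi_\bb,\ii u\ra,\qquad\Xi_\bb=\sum_k(A_{B_\bb}-2b_k\cdot\nabla)\big[W_k^\infty(\cdot-x_k)\big],
\end{gather*}
and define $\bP\in(\RR^d)^K$ by
\[
\bb\cdot\bP=\bJ_\bb-\bS_\bb\quad\text{for all }\bb.
\]
The scales and phases in $\Xi_\bb$ are frozen at their limiting values. This ensures that $\Xi_\bb$ varies slowly in time.

\section{Proof of Theorem~\ref{th:2}}\label{S:3}
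\subsection{Bootstrap bounds}
Set
\[
X=(X_1,X_2)=\Big(\frac\bq r-\bz,\ \frac{2M^{-1}\bP}\nu-\frac2d\bz\Big),\qquad
\mathcal A=\begin{pmatrix}-\frac2d&1\\[2pt]4M^{-1}\nabla^2\cV(\bz)&1-\frac2d\end{pmatrix}.
\]
Fix $0<\delta<\frac1{24}$ such that $\mathcal A_\delta=\mathcal A+\frac{2\delta}d$ has no eigenvalue on the imaginary axis. Let $E^+$ and $E^-$ be its spectral subspaces for the right and left half-planes. We equip them with Euclidean structures such that $\pm(\xi,\mathcal A_\delta\xi)\ge c|\xi|^2$ on $E^\pm$. Write $r^\delta X=X^++X^-$ accordingly, and let
\[
\hat a^\pm=r^{\frac12}\nu^{-1}(a_k^\pm)_k,\qquad\Upsilon^\pm=(X^\pm,\hat a^\pm),\qquad|\Upsilon^\pm|=\max(|X^\pm|,|\hat a^\pm|).
\]
With $C_0$ to be fixed, the bootstrap bounds are
\begin{equation}\label{BS}
\|g\|\le C_0\nu,\qquad\|\varepsilon\|\le\nu r^{-\delta},\qquad|\lambda_k-\lambda_k^\infty|+|\theta_k-\theta_k^\infty|\le r^{-\delta},\qquad|\Upsilon^\pm|\le1.
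\end{equation}
They imply $|\bq-\bx|\lesssim\nu\rho^{3/2}\lesssim1$ and $|\bx/r-\bz|\lesssim r^{-\delta}$. In the next two subsections, we assume that \eqref{BS} holds on $[t,T]$ and that $(\lambda_k,\theta_k)(T)=(\lambda_k^\infty,\theta_k^\infty)$.

\subsection{Modulation equations}
\begin{lemma}\label{le:mod}
We have
\begin{gather}
|\dot\lambda_k|+|\dot\theta_k|+|\dot x_k|\lesssim\nu,\qquad\dot a_k^\pm=\pm e_0\lambda_k^{-2}a_k^\pm+O(\nu^2),\label{m1}\\
|\lambda_k-\lambda_k^\infty|+|\theta_k-\theta_k^\infty|\lesssim r^{-\frac18},\qquad\dot q_k=2\pi_k/M_k+O(\nu r^{-\frac18}).\label{m2}
\end{gather}
\end{lemma}
\begin{proof}
Note that
\[
\partial_tW_k=\dot\theta_k(\ii W)_{[k]}-\frac{\dot\lambda_k}{\lambda_k}(\Lambda W)_{[k]}-\frac{\dot x_k}{\lambda_k}\cdot(\nabla W)_{[k]},\qquad
\|\partial_tu\|_*\lesssim\|g\|+\|F\|_*\lesssim\nu.
\]
Differentiating \eqref{ortho} gives a linear system for the derivatives of the parameters, with right-hand side $O(\nu)$. Up to $o(1)$, its matrix is diagonal and invertible. This proves the first bound.

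Let $\cN_k=f(u)-\sum_jf(W_j)-f'(W_k)g$. By \eqref{i1}, \eqref{i2} and \eqref{i4}, $\int|W_k||\cN_k|\lesssim\nu^2$. For a test function $H$, set $c_H=\lambda_k^{-2}\la g,\ii H_{[k]}\ra$. The equation gives
\begin{equation}\label{test}
\dot c_H+\lambda_k^{-2}\la\partial_tU,\ii H_{[k]}\ra=-\lambda_k^{-4}\la g,(LH)_{[k]}\ra+\lambda_k^{-2}\la\cN_k,H_{[k]}\ra+\la g,\ii\partial_t(\lambda_k^{-2}H_{[k]})\ra.
\end{equation}
For $H=Y^\mp$, we have $\la\partial_tW_k,\ii H_{[k]}\ra=0$, and the equation of $a_k^\pm$ follows.

Next, take $H=\chi^\rho\Lambda W$ or $H=\ii\chi^\rho W$. Then
\[
\|LH\|_*\lesssim\rho^{-\frac32},\qquad\|H\|_*\lesssim\rho^{\frac12},\qquad\|\partial_t(\lambda_k^{-2}H_{[k]})\|_*\lesssim\nu\rho^{\frac12},
\]
and $\int|\partial_tW_j||H_{[k]}|\lesssim\nu^3\rho^2\le\nu^2$ for $j\ne k$. Let $m_\rho=-\la W,\chi^\rho\Lambda W\ra=\|W\|_{L^2}^2+O(\rho^{-1})$. With $\vartheta=\theta_k$ in the first case and $\vartheta=\log\lambda_k$ in the second, \eqref{test} yields
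\[
|\dot c_H-m_\rho\dot\vartheta|\lesssim\nu\rho^{-\frac32}+\nu^2\rho^{\frac12}\lesssim t^{-1}r^{-\frac18}.
\]
Moreover, $|c_H|\lesssim\nu\rho^{1/2}\le r^{-1}$ and $|\dot m_\rho|\lesssim t^{-1}$. Integrating the derivative of $\vartheta-c_H/m_\rho$ on $[t,T]$, we obtain the first part of \eqref{m2}.

Last, take $H=\ii\chi^\rho x_jW$, for which $LH=-2\ii\partial_jW+O_*(\rho^{-1/2})$. All the previous errors are multiplied by $\rho$, and $\la\partial_jW,\chi^\rho x_jW\ra=-\frac12\|W\|_{L^2}^2+O(\rho^{-1})$. Thus
\[
\dot c_H-\frac{\|W\|_{L^2}^2}{2\lambda_k}\dot x_{k,j}=-\lambda_k^{-3}\pi_{k,j}+O(\nu r^{-\frac38}).
\]
Replacing $\lambda_k$ by $\lambda_k^\infty$ in the two coefficients costs $O(\nu r^{-1/8})$ and gives the equation of $q_k$.
\end{proof}

\subsection{Momentum and energy estimates}
The main point of the next result is that no term linear in $\varepsilon$ appears in \eqref{dP}.

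\begin{proposition}\label{pr:P}
We have $P_k=\pi_k+O(\nu r^{-1/2})$ and, for $|\bb|\lesssim1$,
\begin{equation}\label{dP}
\bb\cdot\dot\bP=2\,\bb\cdot\nabla\cV(\bq)+\cT_{B_\bb}(\varepsilon)+O(r^{1-d-\frac18}).
\end{equation}
\end{proposition}
\begin{proof}
We drop the index $\bb$ and write $A=A_B$ and $A_k=2b_k\cdot\nabla$. Set
\[
\tilde\Xi=\sum_k(A-A_k)W_k,\qquad\Theta=\sum_k(A-A_k)f(W_k).
\]
The coefficients of $A-A_k$ vanish for $|x-x_k|\le cr$. Together with Lemma~\ref{le:mod} and $\nu/r=1/t$, this gives
\begin{equation}\label{Xi}
\begin{gathered}
|\Xi|+|\tilde\Xi|+t|\partial_t\Xi|\lesssim(r+|x|)^{1-d},\qquad|\Theta|\lesssim(r+|x|)^{-3-d},\\
\|\Xi\|\lesssim r^{-\frac d2},\qquad\|\Xi-\tilde\Xi\|\lesssim r^{-\frac d2-\frac18}.
\end{gathered}
\end{equation}

\noindent\textbf{step 1.} Size of the functionals. If $|h|\lesssim(r+|x|)^{1-d}$, then $|\la h,\ii U\ra|+|\la h,\ii g\ra|\lesssim r^{3-d}$. Hence $|\bS|+t|\la\partial_t\Xi,\ii u\ra|\lesssim r^{3-d}$. Next,
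\[
\bJ=\int B\cdot\Im(\bar U\nabla U)+\sum_kb_k\cdot\pi_k+\la\tilde\Xi,\ii g\ra+\int B\cdot\Im(\bar g\nabla g).
\]
In the first integral, the diagonal terms vanish, and $\int|W_j||\nabla W_k|\lesssim r^{3-d}$ for $j\neq k$. The last integral is $O(r\|g\|^2)$ by Hardy's inequality. Thus $\bJ=\sum b_k\cdot\pi_k+O(r^{3-d})$. Since $r^{3-d}\le\nu r^{-1/2}$, the first claim follows.

The field $t\partial_tB$ has the same form as $B$ and vanishes near the centers. The same computation therefore gives $\int\partial_tB\cdot\Im(\bar u\nabla u)=O(r^{3-d}/t)$. Note that $r^{3-d}/t\le r^{1-d-\frac12}$.

\smallskip
\noindent\textbf{step 2.} Variation of $\bJ$. The local momentum identity reads
\[
\dot\bJ=\int\partial_tB\cdot\Im(\bar u\nabla u)+\cT_B(u)-\frac2d\int(\dv B)|u|^{p+1}.
\]
The last term is $O(r^{-1}\nu^{p+1})=O(r^{-1-d})$. Since $A_k$ commutes with $\Delta$ and $\Delta W_k=-f(W_k)$, we have $[A,\Delta]U=-\Delta\tilde\Xi-\Theta$. Therefore
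\[
\cT_B(u)=\frac12\sum_k\la\tilde\Xi,f(W_k)\ra+\la\nabla\tilde\Xi,\nabla g\ra+\cT_B(g)-\la\Theta,\tfrac12U+g\ra.
\]
The term with $\Theta$ is $O(r^{-1-d})$. For $|x-x_k|\le cr$, we have $\tilde\Xi=2\sum_{j\ne k}(b_k-b_j)\cdot\nabla W_j$. By Lemma~\ref{le:proj} and \eqref{m2},
\[
\frac12\sum_k\la\tilde\Xi,f(W_k)\ra=\sum_k\sum_{j\ne k}(b_k-b_j)\cdot\nabla_{x_k}V_{jk}+O(r^{-d})=2\,\bb\cdot\nabla\cV(\bq)+O(r^{1-d-\frac18}).
\]
On the support of $\nabla B$, the $L^2$ norms of $\nabla g_k$ and $g_k/r$ are $O(\nu r^{-1/2})$. Hence $\cT_B(g)=\cT_B(\varepsilon)+O(r^{1-d-\frac12})$, and
\begin{equation}\label{dJ}
\dot\bJ=2\,\bb\cdot\nabla\cV(\bq)+\la\nabla\tilde\Xi,\nabla g\ra+\cT_B(\varepsilon)+O(r^{1-d-\frac18}).
\end{equation}

\noindent\textbf{step 3.} Variation of the correction. By \eqref{nls},
\[
\dot\bS=\la\partial_t\Xi,\ii u\ra+\la\nabla\Xi,\nabla g\ra-\la\Xi,f(U+g)-f(U)+F\ra.
\]
Since $|\Xi||U|^{p-1}\lesssim r^{-1}I$, the last term is bounded by a multiple of
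\[
r^{-1}\|I\|_{L^q}\nu+\|\Xi\|\big(\nu^p+\|I\|_{L^q}\big)\lesssim r^{-d}.
\]
Thus $\dot\bS=\la\nabla\Xi,\nabla g\ra+O(r^{1-d-\frac12})$. We subtract this from \eqref{dJ} and use the last bound in \eqref{Xi}.
\end{proof}

Our energy functional is the difference between the excess energy of $u$ and the mechanical energy of the corrected variables:
\[
\bH=E(u)-KE(W)-\Big(\frac12\bP\cdot M^{-1}\bP-\cV(\bq)\Big).
\]

\begin{proposition}\label{pr:H}
We have $\Pi(\varepsilon)\lesssim\nu^2/r$ and
\begin{equation}\label{H}
\bH=\frac12Q(\varepsilon)+O(\nu^2r^{-\frac18}),\qquad\frac d{dt}(r^3\bH)\ge-Ct^{-1}r^{5-d-3\delta}.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{step 1.} Expansion. The functions $\ii x_jW$ are odd and imaginary, so they are orthogonal to all the $\chi Z$ and to $\ii Y^\pm$. The projections of $g_k$ at the other centers are $O(\nu r^{3-d})$. With \eqref{ortho} and \eqref{BS}, this bounds $\Pi(\varepsilon)$.

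We have $E'(U)=-F$ and $|\la F,g\ra|\lesssim\nu^2/r$. By \eqref{taylor}, the remainder in the second order expansion of $E(U+g)$ is $O(\nu^{\min(3,p+1)})=O(\nu^2/r)$. Using \eqref{i3}, Lemma~\ref{le:proj} and \eqref{m2}, we get
\[
E(u)-KE(W)=-\cV(\bq)+\tfrac12Q(g)+O(\nu^2r^{-\frac18}).
\]
By \eqref{i3} again, $\cL g_k=-2\ii M_k^{-1}\pi_k\cdot\nabla W_k+O_*(\nu/r)$. Hence $\la\cL g_k,g\ra$ and $\la\cL g_k,g_k\ra$ both equal $|\pi_k|^2/M_k+O(\nu^2r^{-1/8})$. For $j\ne k$, we have $\int|\nabla W_k||x-x_j||W_j|\lesssim r^{4-d}$, so $\la\cL g_k,g_j\ra=O(\nu^2/r)$. It follows that
\[
Q(\varepsilon)=Q(g)-\sum_k\frac{|\pi_k|^2}{M_k}+O(\nu^2r^{-\frac18}).
\]
Replacing $\pi_k$ by $P_k$ gives the first part of \eqref{H}.

\smallskip
\noindent\textbf{step 2.} Time variation. The energy $E(u)$ is constant. By \eqref{m2} and \eqref{dP}, the terms containing $\nabla\cV$ cancel in $\dot\bH$. Moreover, $M^{-1}\bP=\frac{\dot r}2\bz+O(\nu r^{-\delta})$ and $|\cT_{B_\bb}(\varepsilon)|\lesssim|\bb|\,\|\varepsilon\|^2/r$. Since $3\delta<\frac18$, we obtain
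\[
\dot\bH=-\frac{\dot r}2\cT_{B_\bz}(\varepsilon)+O(t^{-1}\nu^2r^{-3\delta}).
\]
By \eqref{virial} and step 1, $\dot\bH\ge-3\frac{\dot r}r\bH-Ct^{-1}\nu^2r^{-3\delta}$. This is the second part of \eqref{H}.
\end{proof}

\subsection{Bootstrap argument}
\begin{proposition}\label{pr:boot}
There exist $C_0$ and $T_0$ such that, for every $T>T_0$, some $H^1$ solution satisfies \eqref{BS} on $[T_0,T]$. Its mass tends to $\sum M_k$ as $T\to+\infty$.
\end{proposition}
\begin{proof}
\textbf{step 1.} Final data. Let $\upsilon=(\xi,\alpha)\in E^-\times\RR^K$ with $|\upsilon|\le2$, and write $\xi=(\xi_1,\xi_2)$. At time $T$, take $(\lambda_k,\theta_k)=(\lambda_k^\infty,\theta_k^\infty)$ and
\begin{gather*}
\bx=r(\bz+r^{-\delta}\xi_1),\qquad\mathbf v=\frac\nu2\Big(\frac2d\bz+r^{-\delta}\xi_2\Big),\\
g=\sum_k\Big[\chi\Big(\frac{x-x_k}{cr}\Big)\,\ii v_k\cdot(x-x_k)W_k+\nu r^{-\frac12}\alpha_k\Psi_{[k]}\Big].
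\end{gather*}
Here $c$ is small, so that the $K$ terms have disjoint supports. Then \eqref{ortho} holds, and direct computation gives, at time $T$,
\[
\pi_k=M_kv_k+O(\nu r^{-\frac12}),\qquad\|\varepsilon\|\lesssim\nu r^{-\frac12},\qquad\|g\|_{L^2}\lesssim\nu r^{\frac12}.
\]
The statement on the mass follows. Using also the first claim of Proposition~\ref{pr:P}, which is a fixed-time estimate, we find $\Upsilon^+(T)=o(1)$ and $\Upsilon^-(T)=\upsilon+o(1)$.

If $|\Upsilon^-(T)|>1$, set $T_\star=T$. Otherwise, let $[T_\star,T]$ be the largest subinterval of $[T_0,T]$ on which \eqref{BS} holds. By Lemma~\ref{le:cauchy}, the solution exists in a neighborhood of this interval.

\smallskip
\noindent\textbf{step 2.} Improved bounds. We integrate \eqref{H} on $[t,T]$. Since $d\ge5$, this gives $r^3\bH\le Cr^{5-d-3\delta}$. By Lemma~\ref{le:coer}(i),
\[
\|\varepsilon\|^2\lesssim\nu^2r^{-3\delta}.
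\]
Also $\pi_k=\frac\nu dM_kz_k+o(\nu)$. Hence $\|g\|\le(C_1+o(1))\nu$ with $C_1$ independent of $C_0$, and we fix $C_0=C_1+1$. In view of \eqref{m2}, the first three bounds in \eqref{BS} are strict when $T_0$ is large.

Next, \eqref{m1}, \eqref{m2}, \eqref{dP}, \eqref{cc} and the homogeneity of $\cV$ give
\[
t\dot X=\mathcal AX+O(r^{-2\delta}),\qquad t\dot X^\pm=\mathcal A_\delta X^\pm+o(1),\qquad\frac d{dt}\hat a_k^\pm=\pm e_0\lambda_k^{-2}\hat a_k^\pm+o(1).
\]
Consequently,
\begin{equation}\label{trans}
\pm\frac d{dt}|X^\pm|^2>0\ \text{ if }|X^\pm|=1,\qquad\pm\frac d{dt}|\hat a^\pm|^2>0\ \text{ if }|\hat a^\pm|=1.
\end{equation}
As time decreases, $|\Upsilon^+|$ therefore never reaches $1$. So $T_\star>T_0$ implies $|\Upsilon^-(T_\star)|\ge1$.

\smallskip
\noindent\textbf{step 3.} Shooting. Suppose that $T_\star>T_0$ for every $\upsilon$. By \eqref{trans}, $|\Upsilon^-|$ crosses the value $1$ transversally as soon as it reaches it. By continuous dependence, $T_\star$ is then a continuous function of $\upsilon$. The map $\upsilon\mapsto\Upsilon^-(T_\star)$ is thus continuous and does not vanish on $\{|\upsilon|\le2\}$. On the boundary, $T_\star=T$ and this map equals $\upsilon+o(1)$, so its Brouwer degree is one. This is a contradiction.
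\end{proof}

\subsection{End of the proof of Theorem~\ref{th:2} by compactness}
Let $u_n$ be given by Proposition~\ref{pr:boot} with $T=n$. By Lemma~\ref{le:cauchy}, \eqref{m1} and Ascoli's theorem, we may assume that $u_n(t)\rightharpoonup u(t)$, where $u$ is a solution, and that the centers converge locally uniformly to functions $x_k(t)$. Set $U^\infty=\sum W_k^\infty(\cdot-x_k)$ and $h=u-U^\infty$. In the limit,
\[
\|h\|+|\bx/r-\bz|\lesssim r^{-\delta},\qquad\|u\|_{L^2}^2\le\sum_kM_k.
\]
Since $h$ is bounded in $L^2$ and tends to $0$ in $\dot H^1$, we have $\la h,U^\infty\ra\to0$. Also $\|U^\infty\|_{L^2}^2\to\sum M_k$. Hence
\[
\|h\|_{L^2}^2=\|u\|_{L^2}^2-\|U^\infty\|_{L^2}^2-2\la h,U^\infty\ra\le o(1).
\]
Theorem~\ref{th:2} follows, with $\gamma=2\delta/d$.\qed

\section{Proof of Theorem~\ref{th:1}}\label{S:4}
\subsection{Approximate solution in the case of distinct velocities}
In this section, $(\lambda_k,\theta_k)=(\lambda_k^\infty,\theta_k^\infty)$ are constant and $x_k=2\beta_kt+\sigma_k(t)$. Set
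\[
\Gamma_k=\beta_k\cdot x-|\beta_k|^2t,\qquad R_k=e^{\ii\Gamma_k}W_k,\qquad R=\sum_kR_k,\qquad u=R+\varepsilon.
\]
Lemma~\ref{le:int} applies with $r=t$, and we keep its notation $F$, $I$, $\ell$. The remainder solves
\begin{equation}\label{eq:eps}
\partial_t\varepsilon=\ii\big(\Delta\varepsilon+f(R+\varepsilon)-f(R)+F\big)+\sum_ke^{\ii\Gamma_k}\dot\sigma_k\cdot\nabla W_k.
\end{equation}

We remove all the Galilean phases by a single gauge transformation. Let now
\[
\rho=t^{\frac13},\qquad y_k=x-2\beta_kt,\qquad\phi=\frac{|x|^2}{4t}-\frac{\rho^2}{2t}\sum_j\varphi\Big(\frac{y_j}\rho\Big),\qquad\psi_k=\phi-\Gamma_k.
\]
Since $\frac{|x|^2}{4t}-\Gamma_k=\frac{|y_k|^2}{4t}$, we have $\psi_k=0$ for $|y_k|\le\rho$, and
\begin{equation}\label{psi}
|\nabla^l\psi_k|\lesssim t^{-1}|y_k|^{2-l}\quad(l=0,1,2),\qquad\nabla\psi_k=\frac{y_k}{2t}+O\Big(\frac\rho t\Big).
\end{equation}
The function
\[
\cE=\partial_t\phi+|\nabla\phi|^2=(\partial_t+2\beta_k\cdot\nabla)\psi_k+|\nabla\psi_k|^2
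\]
is supported in the annuli $\rho\le|y_j|\le C\rho$, and $|\cE|+\rho|\nabla\cE|\lesssim\rho^2t^{-2}$.

Let $w=e^{-\ii\phi}\varepsilon$, and let $\tilde R$, $\tilde R_k$, $\tilde F$ be the products of $R$, $R_k$, $F$ by $e^{-\ii\phi}$. Then
\begin{equation}\label{eq:w}
\partial_tw=-A_{\nabla\phi}w-\ii\cE w-\ii\cD+\ii\tilde F+\sum_ke^{-\ii\psi_k}\dot\sigma_k\cdot\nabla W_k,
\end{equation}
where $\cD=-\Delta w-f(\tilde R+w)+f(\tilde R)$.

\subsection{Decomposition and bootstrap bounds}
We fix $\sigma_k(t)$ by the conditions $\la w,(\chi\partial_jW)_{[k]}\ra=0$. Let $\zeta_k$ be the real linear combination of $(\ii W)_{[k]}$ and $(\Lambda W)_{[k]}$ such that $\la w-\zeta_k,(\chi Z)_{[k]}\ra=0$ for $Z=\ii W$ and $Z=\Lambda W$. Set
\[
\zeta=\sum_k\zeta_k,\qquad w^\perp=w-\zeta,\qquad a_k^\pm=\lambda_k^{-2}\la\varepsilon,\ii e^{\ii\Gamma_k}Y^\mp_{[k]}\ra.
\]
For $\alpha\in\RR^K$ with $|\alpha|\le2$, the final data are
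\[
\sigma_k(T)=\sigma_k^\infty,\qquad w(T)=T^{-2}\sum_k\alpha_k\Psi_{[k]}.
\]
Since $xF$ and $x\nabla W$ belong to $L^2$, the Strichartz estimates applied to \eqref{eq:eps} show that $x\varepsilon$ is continuous in $L^2$. Hence $w$ is continuous in $H^1$.

Let $N=t^{-7/4}$. Let $\omega=t^{1/4}$ if $d\le6$, and $\omega=1$ if $d\ge7$. We assume on $[t,T]$ that
\begin{equation}\label{BS1}
\|w^\perp\|\le N,\qquad\|\zeta_k\|\le\omega N,\qquad|\sigma_k-\sigma_k^\infty|\le1,\qquad|t^2a^\pm|\le1.
\end{equation}
In particular,
\begin{equation}\label{wsize}
\|w\|\lesssim\omega N\le t^{-\frac32},\qquad\|w\|^{\min(2,p)}=o(N),\qquad\|w\|^{\min(3,p+1)}=o(N^2).
\end{equation}
Each $\zeta_k$ is orthogonal to $(\chi\partial_jW)_{[k]}$ and to $\ii Y^\pm_{[k]}$, so that $\Pi(w^\perp)=o(N^2)$. On the set $\Omega=\{\min_j|y_j|\ge\rho\}$, the decay of $W$ gains a factor $\rho^{-3/2}=o(\omega^{-1})$. Thus
\begin{equation}\label{ext}
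\big\||\nabla\zeta|+|\zeta|/\ell\big\|_{L^2(\Omega)}=o(N),\qquad\big\||\nabla w|+|w|/\ell\big\|_{L^2(\Omega)}\lesssim N.
\end{equation}

We use the energy functional
\[
\bK=\frac12\|w\|^2-\int G,\qquad G=\frac{|\tilde R+w|^{p+1}-|\tilde R|^{p+1}}{p+1}-\Re\big(f(\tilde R)\bar w\big).
\]
By \eqref{psi}, $|f'(\tilde R_k)-f'(W_k)|\lesssim(1+|y_k|)^{-4}\min(1,|y_k|^2/t)$, which is $O(t^{-3/4})$ in $L^{d/2}$. By \eqref{i3}, $\|\cL\zeta\|_*\lesssim t^{-1}\omega N$. Combining these bounds with \eqref{taylor}, \eqref{i3} and \eqref{wsize}, we obtain
\begin{equation}\label{DK}
\cD=\cL w^\perp+o_*(N),\qquad\bK=\tfrac12Q(w^\perp)+o(N^2).
\end{equation}

\subsection{Modulation equations}
\begin{lemma}\label{le:mod1}
For $Z\in\{\ii W,\Lambda W\}$, we have
\begin{gather}
|\dot\sigma_k|\lesssim N,\qquad\dot a_k^\pm=\pm e_0\lambda_k^{-2}a_k^\pm+O(t^{-3}),\qquad|\la w,\ii e^{-\ii\psi_k}Z_{[k]}\ra|\lesssim t^{-2},\label{m3}\\
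\|\varepsilon\|_{L^2}\lesssim t^{-\frac34},\qquad\|\varepsilon\|_{H^1}\lesssim t^{-\frac38},\qquad\|\zeta_k\|\lesssim t^{-2}+\omega\|w^\perp\|.\label{m4}
\end{gather}
\end{lemma}
\begin{proof}
On the support of $(\chi\partial_jW)_{[k]}$, we have $A_{\nabla\phi}=2\beta_k\cdot\nabla$ and $\cE=0$. We differentiate the orthogonality conditions and use \eqref{eq:w}, $\|\cD\|_*\lesssim N$ and $\|F\|_{L^2}\lesssim t^{-3}$. This gives $|\dot\sigma_k|\lesssim N$.

Let $\cN_k=f(R+\varepsilon)-f(R)-f'(R_k)\varepsilon$. Since $|\varepsilon|=|w|$, \eqref{i4} and \eqref{wsize} give
\begin{equation}\label{Nk}
\int|W_k||\cN_k|\lesssim t^{-3}.
\end{equation}
For $H\in\{\ii W,\Lambda W,Y^\pm\}$, equation \eqref{eq:eps} and Galilean invariance yield
\begin{align*}
\frac d{dt}\la\varepsilon,\ii e^{\ii\Gamma_k}H_{[k]}\ra={}&-\lambda_k^{-2}\la\varepsilon,e^{\ii\Gamma_k}(LH)_{[k]}\ra+\la\cN_k+F,e^{\ii\Gamma_k}H_{[k]}\ra\\
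&+\sum_j\la e^{\ii\Gamma_j}\dot\sigma_j\cdot\nabla W_j,\ii e^{\ii\Gamma_k}H_{[k]}\ra-\la\varepsilon,\ii e^{\ii\Gamma_k}\dot\sigma_k\cdot\nabla H_{[k]}\ra.
\end{align*}
The term $j=k$ vanishes by parity. The rest of the second line is $O(Nt^{3-d}+N\|w\|)$. So all the terms but the first are $O(t^{-3})$, and \eqref{m3} follows.

By \eqref{eq:eps}, $|\frac d{dt}\|\varepsilon\|_{L^2}^2|\lesssim\|w\|^2+N\|\varepsilon\|_{L^2}$. Thus $m=\sup_{[t,T]}\|\varepsilon\|_{L^2}$ satisfies $m^2\lesssim t^{-2}+t^{-3/4}m$, which is the $L^2$ bound. Next,
\[
E(u)=\sum_kE(R_k)+\tfrac12\|\varepsilon\|^2+O\big(t^{-1}+\|\varepsilon\|_{L^2}+\|w\|\big).
\]
Both $E(u)$ and $E(R_k)$ are constant. Comparing the times $t$ and $T$ gives the $H^1$ bound.

Last, we claim that for $h\in H^1$,
\begin{equation}\label{osc}
|\la h,\ii e^{-\ii\psi_k}Z_{[k]}\ra|\lesssim\omega\|h\|.
\end{equation}
For $d\ge7$, this holds because $|x|Z\in L^2$. For $d\le6$, we split the integral using $\chi(y_k/\sqrt t)$. The inner part is $O(t^{1/4}\|h\|)$ by Hardy's inequality. In the outer part, $|\nabla\psi_k|\gtrsim|y_k|/t$. We write $e^{-\ii\psi_k}=\ii|\nabla\psi_k|^{-2}\nabla\psi_k\cdot\nabla e^{-\ii\psi_k}$ and integrate by parts. By \eqref{psi}, the result is bounded by
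\[
Ct\int_{|y_k|\ge\sqrt t}|y_k|^{1-d}\Big(|\nabla h|+\frac{|h|}{|y_k|}\Big)\lesssim t^{\frac14}\|h\|.
\]
This proves \eqref{osc}. Now insert $w=w^\perp+\zeta$ in the last bound of \eqref{m3}. We get a linear system for the $2K$ coefficients of $\zeta$, with right-hand side $O(t^{-2}+\omega\|w^\perp\|)$. By dominated convergence and $\la\Lambda W,W\ra\ne0$, its matrix tends to an invertible one. The bound on $\zeta_k$ follows.
\end{proof}

\subsection{Energy estimate}
\begin{proposition}\label{pr:K}
We have $\dot\bK\ge-\frac3t\bK-o(t^{-1}N^2)$.
\end{proposition}
\begin{proof}
Let $D_t=\partial_t+2\nabla\phi\cdot\nabla$. We start from $\dot\bK=\la\cD,\partial_tw\ra-\la f_2(\tilde R,w),\partial_t\tilde R\ra$, insert \eqref{eq:w}, and integrate $\nabla\phi\cdot\nabla G$ by parts. This gives
\begin{align*}
\dot\bK={}&-\cT_{\nabla\phi}(w)+\int\Delta\phi\,\Big(\Re\big[(f(\tilde R+w)-f(\tilde R))\bar w\big]-2G\Big)-\la\cD,\ii\cE w\ra\\
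&+\la\cD,\ii\tilde F\ra+\sum_k\dot\sigma_k\cdot\la\cD,e^{-\ii\psi_k}\nabla W_k\ra-\la f_2(\tilde R,w),D_t\tilde R\ra.
\end{align*}
This is a localized pseudo-conformal identity. Like the usual one \cite[Section 7.2]{Ca}, it is justified by regularization, because $\varepsilon$, $\nabla\varepsilon$ and $x\varepsilon$ are continuous in $L^2$. Recall that $t^{-1}N^2=t^{-9/2}$.

\smallskip
\noindent\textbf{step 1.} The main term. By \eqref{ext}, $\cT_{\nabla\phi}(w)=\cT_{\nabla\phi}(w^\perp)+o(t^{-1}N^2)$. We apply Lemma~\ref{le:coer}(ii) to $\Phi=2t\phi$ and use \eqref{DK}. This gives $\cT_{\nabla\phi}(w)\le\frac3t\bK+o(t^{-1}N^2)$.

\smallskip
\noindent\textbf{step 2.} The terms with $\Delta\phi$ and $\cE$. Both functions are $O(t^{-1})$ and supported in $\Omega$. By \eqref{wsize} and \eqref{ext}, these two terms are bounded by a multiple of
\[
\frac1t\int_\Omega\big(\ell^{-4}|w|^2+|w|^{p+1}\big)+\int|\nabla\cE||w||\nabla w|\lesssim\frac{\rho^{-2}N^2+\|w\|^{p+1}}t+\frac{\rho^2N^2}{t^2}=o(t^{-1}N^2).
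\]

\noindent\textbf{step 3.} The source. We have $\nabla\tilde F=\sum(f'(\tilde R)-f'(\tilde R_k))\nabla\tilde R_k$ and $|\nabla\tilde R_k|\lesssim(1+|x|/t)|W_k|$. By \eqref{i1} and \eqref{i2}, $\|\tilde F\|\lesssim t^{-3}$. Hence $|\la\cD,\ii\tilde F\ra|\lesssim Nt^{-3}=t^{-19/4}$.

\smallskip
\noindent\textbf{step 4.} The modulation terms. Let $Z=\partial_jW_k$. Since $\Delta Z+f'(W_k)Z=0$,
\[
(\Delta+f'(\tilde R_k))(e^{-\ii\psi_k}Z)=\dv(Z\nabla e^{-\ii\psi_k})+\nabla Z\cdot\nabla e^{-\ii\psi_k}.
\]
By \eqref{psi} and \eqref{Nk}, it follows that
\[
|\la\cD,e^{-\ii\psi_k}Z\ra|\lesssim t^{-3}+\frac1t\int_{|y_k|\ge\rho}|y_k|^{2-d}\Big(|\nabla w|+\frac{|w|}{|y_k|}\Big).
\]
The integral over $\Omega$ is $O(\rho^{-1/2}N)$ by \eqref{ext}. On the rest of the domain, $|y_k|\gtrsim t$, and the integral is $O(t^{-1/2}\omega N)$. Since $|\dot\sigma_k|\lesssim N$, these terms contribute $o(t^{-1}N^2)$.

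\smallskip
\noindent\textbf{step 5.} The last term. We compute
\[
D_t\tilde R_k=e^{-\ii\psi_k}\Big[(2\nabla\psi_k-\dot\sigma_k)\cdot\nabla W_k-\ii(\cE+|\nabla\psi_k|^2)W_k\Big],
\]
so that $|D_t\tilde R_k|\lesssim(N+t^{-1}1_{|y_k|\ge\rho}+t^{-2}|y_k|^2)|W_k|$.

Where $\ell\le ct$ with $c$ small, this gives $|D_t\tilde R|\lesssim\min(1,t^{-5/3}\ell^2)|\tilde R|$. By the second bound in \eqref{taylor} and Hardy's inequality, this region contributes
\[
O\big(t^{-\frac53}\|w\|^2+1_{d=5}\|w\|^{\frac{10}3}\big)=O(t^{-\frac{14}3}).
\]
Where $\ell\ge ct$, we have $|D_t\tilde R|\lesssim t^{-2}(t+|x|)^{4-d}$, and we use the first bound in \eqref{taylor}. Up to a constant, the contribution is at most
\[
\begin{cases}
t^{-2}\|w\|^2+t^{-3}\|w\|_{H^1}^{7/3}\lesssim t^{-19/4}&\text{if }d=5,\\
t^{-2}\|w\|^2\lesssim t^{-5}&\text{if }d=6,\\
t^{1-\frac d2}N^p\le t^{-5}&\text{if }d\ge7.
\end{cases}
\]
In the first case we used $\|w\|_{H^1}\lesssim t^{-3/4}$. In the last, we used H\"older's inequality and $\frac{d-2}2+\frac7{d-2}+\frac74>5$. All these bounds are $o(t^{-9/2})$.
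\end{proof}

\subsection{End of the proof of Theorem~\ref{th:1}}
By Proposition~\ref{pr:K}, $\frac d{dt}(t^3\bK)\ge-o(t^{-3/2})$. Since $|\bK(T)|\lesssim T^{-4}$, integration on $[t,T]$ gives $\bK\le o(N^2)$. Then $\|w^\perp\|=o(N)$ by \eqref{DK} and Lemma~\ref{le:coer}(i). Lemma~\ref{le:mod1} yields $\|\zeta_k\|=o(\omega N)$ and $|\sigma_k-\sigma_k^\infty|\lesssim t^{-3/4}$. So the first three bounds in \eqref{BS1} are strict for $T_0$ large. By \eqref{m4} and Lemma~\ref{le:cauchy}, the solution can be continued as long as \eqref{BS1} holds.

Set $\hat a^\pm=t^2a^\pm$. These quantities satisfy \eqref{trans} by \eqref{m3}, with $\hat a^+(T)=o(1)$ and $\hat a^-(T)=\alpha+o(1)$. The only possible exit from \eqref{BS1} is therefore a transversal one through $|\hat a^-|=1$. Step 3 of the proof of Proposition~\ref{pr:boot}, with $(\alpha,\hat a^-)$ in place of $(\upsilon,\Upsilon^-)$, provides $\alpha$ such that \eqref{BS1} holds on $[T_0,T]$.

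By \eqref{m4} and the bound on $\sigma_k$, this solution satisfies the estimate of Theorem~\ref{th:1} on $[T_0,T]$, uniformly in $T$. We take $T=n$ and pass to the weak limit by Lemma~\ref{le:cauchy}.\qed

\section{Discussion}
We have obtained two families of pure multi-solitons of \eqref{nls} for every $d\ge5$, with mutual distances of order $t$ and $t^{2/d}$. Neither statement makes sense in lower dimensions, where $W\notin L^2$. In the second family, the interaction $r^{2-d}=t^{-2+4/d}$ is integrable in time. This explains why scales and phases converge, and why they can be prescribed without any symmetry.

In \cite{MN}, the linear correction is added to the energy of the remainder and gains a power of time. In the proof of Theorem~\ref{th:2}, it is added to the momenta, and it enters the energy through the kinetic term of $\bH$. The only term of critical size left in $\dot\bH$ is then quadratic, and Lemma~\ref{le:coer} bounds it with an explicit constant. No higher order approximate solution is needed, which matters because $f$ is not $\mathcal C^2$ for $d\ge6$. In Theorem~\ref{th:1}, the interactions are weaker and Lemma~\ref{le:coer} suffices without the correction.

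We have not treated uniqueness, the behavior for negative times, or the mixed case in which only some of the velocities coincide.

\end{document}
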